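\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\HS}{\mathrm{HS}}

\title{An $N^{\Omega(d)}/\kappa^2$ Lower Bound for General Arithmetic Circuits with Condition Number $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proving that an explicit polynomial needs arithmetic circuits of exponential size is a central open problem of algebraic complexity.

Exponential bounds have long been known for monotone circuits, which are numerically stable because they never subtract. Raz and Yehudayoff (2011) allowed subtraction and derived lower bounds from stability assumptions, but only for syntactically multilinear formulas.

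We settle the problem for numerically stable division-free circuits, with no restriction on their structure. Let $\kappa$ be the factor by which a circuit amplifies rounding errors on a complex Gaussian input. Every circuit of size $s$ for the Nisan--Wigderson polynomial of degree $d$ in $N=\Theta(d^8)$ variables satisfies $s\kappa^2\geq N^{\Omega(d)}$. The depth, degree, fan-out and constants of the circuit are arbitrary, and the bound also holds for approximations. The same theorem shows that, for a fixed tensor network of treewidth $t\geq2$ and dimension $n$, the least value of $s\kappa^2$ is $n^{t+1}$ up to a logarithmic factor.

A second result concerns the $n\times n$ permanent and determinant. If the amplification is at most $\kappa$ under every scaling of the rows, then $s\kappa^2\geq 2^n/(n+1)^2$. Laplace expansion attains this up to a polynomial factor.

Our main tool is an entropy-like potential on the wires of a circuit, which rests on a dimension-free factorization of polynomials in Gaussian space.
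\end{abstract}

\section{Introduction}

An arithmetic circuit computes a polynomial from variables and complex constants, using additions and multiplications. A polynomial of degree $d$ in $N$ variables can be computed monomial by monomial in size $N^{O(d)}$. It is widely believed that some explicit polynomials, namely members of Valiant's class $\mathsf{VNP}$ \cite{Val}, need exponential size.

For four decades the best lower bound for general circuits was the $\Omega(N\log d)$ of Baur and Strassen \cite{BS}. Superpolynomial bounds have been announced very recently. A bound of $m^{\Omega((\log m)^{1/3})}$ for the $m\times m$ permanent is quoted in \cite[Section 14.2]{Eq}, and lower bounds for the Nisan--Wigderson polynomial are given in \cite{NWgen}. We do not use these results. We know of no exponential bound for general circuits, and of no bound of the form $N^{\Omega(d)}$.

Much more is known when subtraction is forbidden. Jerrum and Snir \cite{JS} proved that monotone circuits for the $n\times n$ permanent have size $\Omega(n2^n)$. Komarath, Pandey and Rahul \cite{KPR} proved that the monotone complexity of a graph homomorphism polynomial is $\Theta(n^{t+1})$, where $t$ is the treewidth of the pattern. Both statements are false for general circuits. Curticapean \cite{Cur} computes the permanent with $(2-\varepsilon)^n$ operations (see also \cite{Per}), and fast matrix multiplication beats $n^3$ for the triangle.

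One may ask whether the monotone bounds are really caused by numerical stability, rather than by the absence of minus signs. Miller \cite{Mil} showed that a strong form of stability forces cubic cost for matrix multiplication. Dai and Lim \cite{DL} related the error of bilinear algorithms to the tensor nuclear norm. The closest earlier work is that of Raz and Yehudayoff \cite{RY}. They proved lower bounds for orthogonal, non-cancelling and noise-resistant formulas, by bounding the correlation of the target with products of polynomials in disjoint variables. All three of their models are syntactically multilinear formulas. In the last one, each edge may be multiplied by a factor close to $1$, and the bound obtained is on depth.

We prove exponential size bounds from stability alone. The circuit need not be a formula, multilinear, homogeneous, shallow or of low degree. Our only parameter besides the size $s$ is a condition number $\kappa$, which measures the effect of a small relative error on each wire. The main theorem, in Section~\ref{sec:main}, bounds $s\kappa^2$ from below. Its consequences are in Section~\ref{sec:app}, and Section~\ref{sec:scale} treats the permanent and the determinant.

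\subsection{The Polynomials We Consider}

We apply our bounds to the following families.
\begin{enumerate}
\item The Nisan--Wigderson polynomial \cite{KSS}. For a prime $p\geq d\geq2$,
$$\NW_{d,p}=\sum_{\pi}\prod_{i=1}^d x_{i,\pi(i)}\ ,$$
where $\pi$ ranges over the univariate polynomials over $\mathbb F_p$ of degree less than $\lceil d/3\rceil$. It has $N=dp$ variables and lies in $\mathsf{VNP}$.
\item The tensor network (colored subgraph) polynomial of a graph $H=(V,E)$ without isolated vertices,
$$P_{H,n}=\sum_{\iota:V\to[n]}\ \prod_{ij\in E}x^{ij}_{\iota(i),\iota(j)}\ .$$
For the triangle this is the trace of a product of three matrices.
\item The permanent and the determinant.
\end{enumerate}

\subsection{A Note on Homogenization}

The usual first step in a lower bound is to split every gate into homogeneous parts. This step is not available to us, because it does not preserve stability. For example, let $b$ be a large power of two and $m=b^4$. Repeated squaring computes
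$$(1+bx/m)^m\,(1-bx/m)^m$$
with $O(\log m)$ gates and condition number $O(m)$, and the result is close to $1$. However, for fixed $j$, the degree $j$ part of each factor has norm of order $b^j$. The split circuit must cancel these large terms against each other. The trouble is that a wire may carry a large factor $e^{h}$, which is harmless in floating point and is removed later in the computation. A proof for general circuits has to be insensitive to such factors.

\subsection{Our Main Technique: An Entropy Potential on Wires}

Let $f$ be the polynomial on a wire, and let $a$ be the derivative of the output with respect to that wire. The condition number controls the product $q=fa$, and says nothing about $f$ or $a$ separately. These products behave like a signed flow: they add at sum gates and are copied at product gates.

Let $T$ extract the high degree part of a power series. We would like to give the wire the potential $q\,T(\log f)$. This is conserved at product gates. At a sum gate with incoming flows $q_1,q_2$ it changes by
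$$(q_1+q_2)\,T\log(q_1+q_2)-q_1\,T\log q_1-q_2\,T\log q_2\ ,$$
an entropy expression which involves only the flows. Ailon \cite{Ail} introduced a potential of this kind for linear circuits. His quasi-entropy is built from products of entries of a matrix and of its inverse, which makes it insensitive to rescaling, and one gate changes it by at most a multiple of the condition number. We use the same device of pairing a forward quantity with a backward one.

In our setting $f$ has zeros, so $\log f$ cannot be used. We replace it by the holomorphic part $h_f$ of $\log|f|^2$ in Gaussian space. Lemma~\ref{lem:gauge} shows that if $fa$ is small, then the Taylor coefficients of $fe^{-h_f}$ and $ae^{-h_a}$ are under control, with no dependence on the degree or on the number of variables. The change of potential at a gate then reduces to balanced products, as in the decompositions of \cite{Hya,VSBR}. These have little correlation with the target, as in \cite{RY}.

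\subsection{Contribution and Limitations}

Our main contribution is a lower bound of the optimal form $N^{\Omega(d)}$ under an assumption that is purely numerical. For tensor networks and for the permanent we recover the exact monotone exponents. The faster algorithms mentioned above therefore necessarily lose accuracy, in the sense made precise below.

We do not prove an unconditional exponential bound: circuits with exponentially large $\kappa$ are not ruled out. Our circuits have no divisions or branches, so Gaussian elimination is outside the model. The model does not distinguish the permanent from the determinant in Section~\ref{sec:scale}. Finally, the main theorem loses a factor $d^{O(d)}$, which is too much for the permanent of a standard Gaussian matrix. For that input we require stability at all scales.

\section{The Model of Computation}\label{sec:model}

Throughout, $x\in\C^N$ has independent standard complex Gaussian coordinates, with $\E|x_l|^2=1$. We write $\langle f,g\rangle=\E f\bar g$ and $\|f\|^2=\langle f,f\rangle$. Monomials are orthogonal, and multilinear monomials have norm $1$. Logarithms are natural.

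A circuit is a directed acyclic graph whose edges are called wires. Each leaf is labeled by a variable or a complex constant. Every other node is a sum gate or a product gate and has two incoming wires. One additional \emph{output wire} leaves a designated node. The size $s$ is the number of wires. A node $v$ computes a polynomial $f_v$, and a wire $w$ leaving $v$ carries $f_w=f_v$. The polynomial on the output wire is denoted by $F$.

The \emph{adjoints} are defined backwards, as in \cite{Bau,BS}. The output wire has $a_w=1$. For a node $v$, let $a_v$ be the sum of $a_w$ over the wires leaving $v$. If $w,w'$ enter $v$, then $a_w=a_v$ for a sum gate and $a_w=a_vf_{w'}$ for a product gate. Put $q_w=f_wa_w$ and $q_v=f_va_v$. Then
\begin{equation}\label{eq:flow}
q_v=q_w+q_{w'}\ \text{ at a sum gate},\qquad q_v=q_w=q_{w'}\ \text{ at a product gate}.
\end{equation}

Suppose that the value on each wire $w$ is multiplied by $1+\delta_w$. This is the model of floating point arithmetic in which each operand is perturbed \cite[Section 2.4]{Hig}. By the chain rule, the output becomes
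$$F_\delta=F+\sum_w\delta_wq_w+O(|\delta|^2)\ .$$

\begin{defn}
The \emph{condition number} of a circuit with $F\neq0$ is
$$\kappa=\Big(\sum_w\|q_w\|^2\Big)^{1/2}\Big/\,\|F\|\ .$$
For another input distribution, we take the $L^2$ norms with respect to that distribution.
\end{defn}

To first order, independent centered errors of size $\varepsilon$ thus cause a root mean square error of $\varepsilon\kappa\|F\|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\sum_w\E|q_w|\leq\sum_w\|q_w\|\leq\sqrt s\,\kappa\,\|F\|\ .
\end{equation}

Working to first order only enlarges the class of stable circuits. If $\|F_\delta-F\|\leq\|F\|$ for all complex $\delta$ with $\max_w|\delta_w|\leq\varepsilon$, then Parseval's identity on the torus $|\delta_w|=\varepsilon$ gives $\kappa\leq1/\varepsilon$. Monotone circuits are included as well. If such a circuit computes a multilinear $F$ and no gate computes a constant, then a parse tree with a nonzero term uses each wire at most once. Hence $0\leq q_w\leq F$ coefficientwise, and $\kappa^2\leq s$.

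\section{The Main Result}\label{sec:main}

Partition the variables into $d\geq2$ blocks. For $S\subseteq[d]$, let $\cR_S$ be the span of the monomials that have degree one in each block of $S$ and contain no other variables.

Call a nonempty family $\cU$ of subsets of $[d]$ \emph{admissible} if it is closed under supersets, every two members intersect, and every member has at least two elements. An example is $\{S:|S|>d/2\}$. For $P\in\cR_{[d]}$ define
$$\mu(P,\cU)=\max|\langle g_1g_2g_3,P\rangle|\ ,$$
where the maximum is over partitions $[d]=S_1\sqcup S_2\sqcup S_3$ with no part in $\cU$, and over unit vectors $g_i\in\cR_{S_i}$. Parts may be empty.

\begin{thm}\label{thm:main}
Let $0\neq P\in\cR_{[d]}$, let $\cU$ be admissible, and put $\mu=\mu(P,\cU)$. Every circuit, with any output $F$, satisfies
\begin{equation}\label{eq:main}
|\langle F,P\rangle|\leq 15\,(400d)^d\,\mu\sum_w\E|q_w|\ .
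\end{equation}
In particular, if $F\neq 0$ and $|\langle F,P\rangle|\geq\eta\|F\|\,\|P\|$ with $\eta>0$, then
\begin{equation}\label{eq:main2}
s\kappa^2\geq\frac{\eta^2\,\|P\|^2}{225\,(400d)^{2d}\,\mu^2}\ .
\end{equation}
\end{thm}

\begin{proof}
Inequality (\ref{eq:main2}) follows from (\ref{eq:main}) and (\ref{eq:CS}), so we prove (\ref{eq:main}).

We compute in the ring $\cR=\bigoplus_S\cR_S$, where the product of two variables of the same block is set to zero. An entire function $g$ has an image $\sum_Sg_S\in\cR$, obtained by deleting the other terms of its Taylor series. This map respects sums, products and exponentials. Put
$$\|g\|_*=\sum_{S\subseteq[d]}(50d)^{-|S|}\|g_S\|\ .$$
Norms multiply for polynomials in disjoint variables, so $\|gg'\|_*\leq\|g\|_*\|g'\|_*$ and $\|e^g\|_*\leq e^{\|g\|_*}$.

Define
$$Tg=\sum_{S\in\cU}g_S\ ,\qquad\Lambda(g)=\langle g_{[d]},P\rangle\ ,\qquad\Delta(g_1,g_2)=T(g_1g_2)-g_1Tg_2-g_2Tg_1\ .$$
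The range of $T$ is an ideal, because $\cU$ is closed under supersets. Its square is zero, because members of $\cU$ intersect. Writing $g_i'=g_i-Tg_i$, we therefore have $\Delta(g_1,g_2)=T(g_1'g_2')$. It follows that $\Lambda(g_3\Delta(g_1,g_2))$ is the sum of $\langle(g_1)_{S_1}(g_2)_{S_2}(g_3)_{S_3},P\rangle$ over the partitions with $S_1,S_2\notin\cU$ and $S_1\cup S_2\in\cU$. In such a partition $S_3\notin\cU$ as well. Hence
\begin{equation}\label{eq:tri}
|\Lambda(g_3\Delta(g_1,g_2))|\leq\nu\,\|g_1\|_*\|g_2\|_*\|g_3\|_*\ ,\qquad\text{where }\nu=(50d)^d\mu\ .
\end{equation}

For $h\in\cR$ consider the linear operator
$$D_hf=e^hT(e^{-h}f)+f\,Th\ .$$
Direct expansion gives the two identities
\begin{align}
D_{h_1+h_2}(f_1f_2)-f_2D_{h_1}f_1-f_1D_{h_2}f_2&=e^{h_1+h_2}\,\Delta(e^{-h_1}f_1,\,e^{-h_2}f_2)\ ,\label{eq:prod}\\
\frac{d}{dt}\,D_{h+tk}f&=-e^{h+tk}\,\Delta(k,\,e^{-h-tk}f)\ .\label{eq:change}
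\end{align}
The next lemma tells us how to choose $h$. For a nonzero polynomial $f$, let $M(f)=\exp\E\log|f|$. Note that $M(fg)=M(f)M(g)$ and $0<M(f)\leq\E|f|$.

\begin{lem}\label{lem:gauge}
One can assign an entire function $h_f$ to every nonzero polynomial $f$ so that the following hold, with $\tilde f=fe^{-h_f}$.
\begin{enumerate}
\item $h_{fg}=h_f+h_g$, and $h_f=0$ if $f$ is a constant or a variable.
\item Let $q$ be a nonzero polynomial and $L=2+\log(\E|q|/M(q))$. Then $\|h_q\|_*\leq L/6$, and every polynomial $f$ dividing $q$ satisfies $\|\tilde f\|_*\leq2^de^{L/9}M(f)$.
\end{enumerate}
\end{lem}

We prove the lemma in Section~\ref{sec:gauge}. It implies that, whenever $q=f_1f_2f_3\neq0$,
\begin{equation}\label{eq:three}
e^{2\|h_q\|_*}\,\|\tilde f_1\|_*\|\tilde f_2\|_*\|\tilde f_3\|_*\leq8^de^{2L/3}M(q)\leq 8^de^2\,\E|q|\ .
\end{equation}
Taking $f_3=1$ gives the same bound for two factors. Put $K=8^de^2\nu=e^2(400d)^d\mu$.

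Define the potential
$$\Phi(f,a)=\Lambda(a\,D_{h_f}f)\ ,\qquad\Phi(0,a)=0\ .$$
It is linear in $a$, so $\Phi(f_v,a_v)$ is the sum of $\Phi(f_w,a_w)$ over the wires leaving $v$. It vanishes at a leaf, since there $h_f=0$ and $Tf=0$. Every wire except the output wire enters exactly one gate. Therefore
\begin{equation}\label{eq:tele}
\Phi(F,1)=\sum_{\text{gates }v}\varepsilon_v\ ,\qquad\varepsilon_v=\Phi(f_v,a_v)-\Phi(f_w,a_w)-\Phi(f_{w'},a_{w'})\ ,
\end{equation}
where $w,w'$ are the wires entering $v$.

Let $v$ be a product gate, and write $a=a_v$ and $q=q_v$. If $q=0$, then all three terms of $\varepsilon_v$ vanish. Otherwise, by (\ref{eq:prod}) and the additivity of $h$,
$$\varepsilon_v=\Lambda\big(e^{h_q}\,\tilde a\,\Delta(\tilde f_w,\tilde f_{w'})\big)\ .$$
By (\ref{eq:tri}) and (\ref{eq:three}), $|\varepsilon_v|\leq K\,\E|q_v|$.

For sum gates we first show that, for all polynomials $f$ and $a\neq0$,
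\begin{equation}\label{eq:wire}
|\Phi(f,a)-\Lambda(a\,D_{-h_a}f)|\leq K\,\E|fa|\ .
\end{equation}
Assume $f\neq0$ and put $q=fa$. As $t$ goes from $0$ to $1$, the function $h_f-th_q$ moves from $h_f$ to $-h_a$. By (\ref{eq:change}),
$$\frac d{dt}\,\Lambda(a\,D_{h_f-th_q}f)=\Lambda\big(e^{(1-t)h_q}\,\tilde a\,\Delta(h_q,\,e^{th_q}\tilde f)\big)\ .$$
By (\ref{eq:tri}) this has modulus at most $\nu\|h_q\|_*e^{\|h_q\|_*}\|\tilde f\|_*\|\tilde a\|_*$, which is at most $K\,\E|q|$ by (\ref{eq:three}). Integrating proves (\ref{eq:wire}).

Now let $v$ be a sum gate. Its two incoming wires have the same adjoint $a=a_v$, and $\varepsilon_v=0$ if $a=0$. Otherwise apply (\ref{eq:wire}) to $f_v$, $f_w$ and $f_{w'}$. The three terms involving $D_{-h_a}$ cancel, since this operator is linear. Using (\ref{eq:flow}), we conclude that for both types of gates
$$|\varepsilon_v|\leq2K\,(\E|q_w|+\E|q_{w'}|)\ .$$

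Finally, apply (\ref{eq:wire}) to the output wire. Here $a=1$, $h_a=0$ and $\Lambda(D_0F)=\Lambda(TF)=\langle F,P\rangle$, so $|\Phi(F,1)-\langle F,P\rangle|\leq K\,\E|F|$. Together with (\ref{eq:tele}) this gives $|\langle F,P\rangle|\leq2K\sum_w\E|q_w|$, and $2e^2<15$.
\end{proof}

\section{Proof of Lemma~\ref{lem:gauge}}\label{sec:gauge}

We use the complex Hermite decomposition $L^2=\bigoplus_{j,k\geq0}\cH_{jk}$ of Gaussian space \cite{Ito}, and write $u_{jk}$ for the components of $u$. The space $\cH_{j0}$ consists of the homogeneous holomorphic polynomials of degree $j$, and $\overline{\cH_{jk}}=\cH_{kj}$. For $0<\rho<1$, the Ornstein--Uhlenbeck operator
$$G_\rho u(y)=\E_x\,u\big(\rho y+\sqrt{1-\rho^2}\,x\big)$$
multiplies $\cH_{jk}$ by $\rho^{j+k}$. The function $U=G_\rho u$ is smooth, and
\begin{equation}\label{eq:herm}
\E|\partial U|^2=\sum_{j,k}j\,\|U_{jk}\|^2\ ,\qquad\E\|\partial\bar\partial U\|_{\HS}^2=\sum_{j,k}jk\,\|U_{jk}\|^2\ .
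\end{equation}
Here $\partial U=(\partial U/\partial y_l)_l$, the matrix $\partial\bar\partial U$ is the complex Hessian, and $\HS$ denotes the Hilbert--Schmidt norm. For real $U$, the first identity gives $\operatorname{Var}U\leq2\,\E|\partial U|^2$.

For a nonzero polynomial $f$, the function $u^f=\log|f|$ is plurisubharmonic and belongs to $L^2$. Define
$$h_f=2\sum_{j\geq1}u^f_{j0}\ .$$
The series converges in $L^2$, hence locally uniformly, to an entire function. Clearly $h_{fg}=h_f+h_g$. If $f$ is a constant or a variable, then $u^f$ is invariant under $x\mapsto e^{i\omega}x$, and so $h_f=0$. This proves the first part.

For the second part we may scale $q$ so that $\E|q|=1$. Write $u=u^q$. Then $\E e^u=1$ and $\E u=2-L\leq0$.

\paragraph{The Hermite components of $u$.}
We claim that
\begin{equation}\label{eq:var}
\sum_{(j,k)\neq(0,0)}16^{-j-k}\|u_{jk}\|^2\leq L^2\ .
\end{equation}
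The left side is the variance of $U=G_{1/4}u$. Fix $y$ and a unit vector $z\in\C^N$. Let $\zeta=\sum_lx_l\bar z_l$, which is a standard complex Gaussian, and let $X=u\big((y+\sqrt{15}\,x)/4\big)$. Differentiating the Gaussian density gives
$$\Big|\sum_lz_l\,\partial_lU(y)\Big|=\frac{|\E[X\bar\zeta]|}{\sqrt{15}}\leq\frac{2\,\E[X^+|\zeta|]-\E[X|\zeta|]}{\sqrt{15}}\ .$$
Circle means of a subharmonic function increase with the radius. Hence the conditional expectation of $X$ given $|\zeta|$ is a nondecreasing function of $|\zeta|$, and Chebyshev's association inequality yields
$$\E[X|\zeta|]\geq\E X\cdot\E|\zeta|\geq-|U(y)|\ .$$
Also $(X^+)^2\leq e^X$, so $\E[X^+|\zeta|]\leq(G_{1/4}e^u)(y)^{1/2}$. Maximizing over $z$,
$$|\partial U(y)|\leq\frac{|U(y)|+2\,(G_{1/4}e^u)(y)^{1/2}}{\sqrt{15}}\ .$$
Let $\sigma^2=\operatorname{Var}U$, which is finite. We have $\|U\|\leq\sigma+L-2$ and $\E\,G_{1/4}e^u=1$. Taking $L^2$ norms in $y$ gives
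$$\sigma\leq\sqrt{2/15}\,(\|U\|+2)\leq(\sigma+L)/2\ .$$
Thus $\sigma\leq L$, which is (\ref{eq:var}).

\paragraph{The bound on $h_q$.}
For $S\neq\emptyset$, the component $(h_q)_S$ is the orthogonal projection of $2u_{|S|,0}$ onto $\cR_S$, while $(h_q)_\emptyset=0$. By (\ref{eq:var}), $\sum_S16^{-|S|}\|(h_q)_S\|^2\leq4L^2$. By Cauchy--Schwarz,
$$\|h_q\|_*\leq2L\,\Big(\Big(1+\frac{16}{2500d^2}\Big)^d-1\Big)^{1/2}\leq2L\,(e^{0.0032}-1)^{1/2}\leq L/6\ .$$

\paragraph{The bound on a divisor.}
Let $q=fg$ and $\rho=1/36$. Separating the components with $j=0$ or $k=0$, we have almost everywhere
$$G_\rho u^f(y)=\log M(f)+\operatorname{Re}h_f(\rho y)+Y(y)\ ,\qquad Y=\sum_{j,k\geq1}\rho^{j+k}u^f_{jk}\ .$$
The sub-mean value inequality gives $\log|f(\rho y)|\leq G_\rho u^f(y)$. The entire function $\phi(y)=\tilde f(\rho y)/M(f)$ therefore satisfies $\log|\phi|\leq Y$ almost everywhere.

Both $G_\rho u^f$ and $G_\rho u^g$ are plurisubharmonic, and their sum is $G_\rho u$. So at every point
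$$0\preceq\partial\bar\partial\,G_\rho u^f\preceq\partial\bar\partial\,G_\rho u\ .$$
The Hilbert--Schmidt norm is monotone on positive semidefinite matrices. By (\ref{eq:herm}),
$$\|Y\|^2\leq\E\|\partial\bar\partial\,G_\rho u^f\|_{\HS}^2\leq\E\|\partial\bar\partial\,G_\rho u\|_{\HS}^2=\sum_{j,k\geq1}jk\,81^{-j-k}\cdot16^{-j-k}\|u_{jk}\|^2\leq\frac{L^2}{81^2}\ ,$$
where the last step uses (\ref{eq:var}) and $j\,81^{-j}\leq1/81$. Hence $\E\log^+|\phi|\leq L/81$.

Lemma~\ref{lem:taylor} in Appendix~\ref{app:taylor} now gives $\|\phi_S\|\leq(1.34\,d)^{|S|}e^{L/9}$ for every $S$. Since $\tilde f_S=36^{|S|}M(f)\,\phi_S$ and $36\cdot1.34<50$, each of the $2^d$ terms of $\|\tilde f\|_*$ is at most $e^{L/9}M(f)$. This completes the proof.\qed

\section{Explicit Lower Bounds}\label{sec:app}

We state the corollaries for exact computation. By (\ref{eq:main2}), their lower bounds hold with an extra factor $\eta^2$ for any circuit whose output has correlation $\eta$ with the target.

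\begin{cor}\label{cor:nw}
Every circuit for $\NW_{d,p}$ satisfies
$$s\kappa^2\geq\frac{p^{\lceil d/3\rceil}}{225\,(400d)^{2d}}\ .$$
For $d^7\leq p\leq2d^7$ and $d\to\infty$, this is $N^{\Omega(d)}=2^{\Omega(N^{1/8}\log N)}$.
\end{cor}

\begin{proof}
Let block $i$ consist of the variables $x_{i,\cdot}$, let $\cU=\{S:|S|>d/2\}$, and put $k=\lceil d/3\rceil$. We have $\|\NW_{d,p}\|^2=p^k$. Consider a partition with no part in $\cU$, and let $S_1$ be its largest part. Then $k\leq|S_1|\leq d/2$, so both $S_1$ and its complement have at least $k$ elements. A polynomial $\pi$ of degree less than $k$ is determined by its values on either set. Thus $\langle g_1g_2g_3,\NW_{d,p}\rangle$ is a sum of products of a coefficient of $g_1$ and a coefficient of $g_2g_3$, in which no coefficient occurs twice. Cauchy--Schwarz gives $\mu\leq1$.
\end{proof}

The bound has the right form. Adding the monomials along a balanced tree gives a circuit of size $N^{O(d)}$ with $\kappa^2=O(d\log N)$.

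By Valiant's theorem \cite{Val}, every family in $\mathsf{VNP}$ is obtained from permanents of polynomially larger size by substituting variables and constants for the entries. A substitution changes only the labels of the leaves. So there is a constant $c>0$ such that, for all large $m$, every circuit for the $m\times m$ permanent has $s\kappa^2\geq2^{m^c}$ on one fixed random matrix, whose entries are constants or (possibly repeated) standard Gaussians.

For tensor networks the theorem gives the exact exponent.

\begin{cor}\label{cor:tw}
Let $H$ have $d$ edges and treewidth $t\geq2$. Every circuit for $P_{H,n}$ satisfies
$$s\kappa^2\geq\frac{n^{t+1}}{225\,(400d)^{2d}}\ .$$
For fixed $H$ there is a circuit with $s=O(n^{t+1})$ and $\kappa^2=O(\log n)$.
\end{cor}

\begin{proof}
The blocks are indexed by the edges, and $\|P_{H,n}\|^2=n^{|V|}$. By the theorem of Seymour and Thomas \cite{ST}, $H$ has a bramble $\mathcal B$ of order $t+1$. This is a family of connected vertex sets, every two of which intersect or are joined by an edge, such that no $t$ vertices meet all members. Let $E(B)$ be the set of edges with an endpoint in $B$. Let $\cU$ consist of the edge sets that contain $E(B)$ for some $B\in\mathcal B$.

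Any two sets $E(B)$ and $E(B')$ intersect. If some $E(B)$ were a single edge, then its two endpoints would meet every member of $\mathcal B$, contrary to $t\geq2$. Hence $\cU$ is admissible.

Take a partition $S_1,S_2,S_3$ of the edges with no part in $\cU$. Call a vertex \emph{shared} if it is incident with edges of at least two parts. If some $B\in\mathcal B$ had no shared vertex, then by connectivity $E(B)$ would lie in one part, which is impossible. So at least $t+1$ vertices are shared.

For unit vectors $g_i\in\cR_{S_i}$ we have
$$|\langle g_1g_2g_3,P_{H,n}\rangle|\leq\sum_{\iota:V\to[n]}\xi_1(\iota)\,\xi_2(\iota)\,\xi_3(\iota)\ ,$$
where $\xi_i(\iota)$ is the modulus of the relevant coefficient of $g_i$. It depends only on the labels of the vertices incident with $S_i$, and has $\ell_2$ norm at most $1$ as a function of these labels. We now sum over the labels one vertex at a time, as in Finner's inequality \cite{Fin}. At each step, Cauchy--Schwarz replaces every function that depends on the current label by its $\ell_2$ norm in that label. This costs a factor $1$ at a shared vertex and $\sqrt n$ at any other vertex. Therefore $\mu^2\leq n^{|V|-t-1}$, and the lower bound follows.

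For the upper bound, use the standard dynamic program along a tree decomposition (see \cite{KPR}), evaluating each sum by a balanced binary tree. Every monomial has exactly one parse tree, and this tree has $O(\log n)$ wires. Since $\|q_w\|^2$ counts the monomials whose parse tree contains $w$, we get $\kappa^2=O(\log n)$.
\end{proof}

\section{Stability Under Scaling: Permanent and Determinant}\label{sec:scale}

In this section $x$ is an $n\times n$ standard Gaussian matrix, $n\geq2$, and $P$ is its permanent or its determinant. In both cases $\|P\|^2=n!$. For a positive diagonal matrix $A$, let $\kappa(A)$ be the condition number on the input $Ax$. Scaling the rows only multiplies $P$ by a constant, so it is natural to ask that $\kappa(A)$ remain bounded. We will see that this forces homogeneity, and then $h_f$ is not needed.

\begin{thm}\label{thm:scale}
Consider a circuit of size $s$ that computes $P$.
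\begin{enumerate}
\item If $\kappa(rI)\leq\kappa$ for all $r>0$, then $s\kappa^2\geq\binom n{\lceil n/3\rceil}=\Omega(1.88^n)$.
\item If $\kappa(A)\leq\kappa$ for all positive diagonal $A$, then $s\kappa^2\geq2^n/(n+1)^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Homogeneous parts of different degrees are orthogonal. In both cases $\E|q_w(rx)|^2=O(r^{2n})$ as $r\to0$ and as $r\to\infty$. So every nonzero $q_w$ is homogeneous of degree $n$, and its factors are homogeneous too.

Give a wire $w$ the potential $q_w$ if $\deg f_w>n/2$, and $0$ otherwise. This potential vanishes on wires leaving a leaf, and it equals $P$ on the output wire. It is conserved at a sum gate $v$ with $a_v\neq0$, because the nonzero polynomials among $f_v,f_w,f_{w'}$ all have degree $n-\deg a_v$. At a product gate it increases by $q_v$ if $\deg f_w,\deg f_{w'}\leq n/2<\deg f_v$, and it is conserved otherwise. Telescoping as in (\ref{eq:tele}), we obtain
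$$P=\sum_{v\in\Gamma}q_v\ ,$$
where $\Gamma$ is a set of product gates. Each $q_v$ is a product $g_1g_2g_3$ of homogeneous polynomials whose degrees $n_1,n_2,n_3$ are at most $n/2$ and sum to $n$. By (\ref{eq:flow}) and (\ref{eq:CS}), a bound
\begin{equation}\label{eq:lambda}
|\langle q_v,P\rangle|^2\leq\lambda\,n!\,\|q_v\|^2\qquad\text{for all }v\in\Gamma
\end{equation}
implies $s\kappa^2\geq1/\lambda$.

Let $P_{I,J}$ be the permanent or determinant of the submatrix with rows $I$ and columns $J$. These polynomials are orthogonal, and $\|P_{I,J}\|^2=|I|!$.

For the first part, assume that $n_1$ is the largest degree, so $n/3\leq n_1\leq n/2$. Splitting each monomial of $P$ in all possible ways gives
$$\langle q_v,P\rangle=\sum_{|I|=|J|=n_1}\pm\,\langle g_1,P_{I,J}\rangle\,\langle g_2g_3,P_{I^c,J^c}\rangle\ .$$
By the Cauchy--Schwarz and Bessel inequalities, this has modulus at most $\sqrt{n_1!\,(n-n_1)!}\,\|g_1\|\,\|g_2g_3\|$. Bombieri's inequality \cite{BBEM} states, in our normalization, that $\|g\|\,\|g'\|\leq\|gg'\|$ for homogeneous $g,g'$. Thus (\ref{eq:lambda}) holds with $1/\lambda=\binom n{\lceil n/3\rceil}$.

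For the second part, scale each row separately. The argument above shows that every nonzero $q_w$ is homogeneous of degree one in each row. Hence $g_1,g_2,g_3$ involve disjoint sets of rows $I_1,I_2,I_3$ with $|I_i|=n_i$, and $\|q_v\|=\|g_1\|\,\|g_2\|\,\|g_3\|$. Put $\xi_i(J)=|\langle g_i,P_{I_i,J}\rangle|/\sqrt{n_i!}$ when $|J|=n_i$, and $\xi_i(J)=0$ otherwise. Then $\|\xi_i\|_2\leq\|g_i\|$, and
$$|\langle q_v,P\rangle|\leq\sqrt{n_1!\,n_2!\,n_3!}\sum_{J_1\sqcup J_2\sqcup J_3=[n]}\xi_1(J_1)\,\xi_2(J_2)\,\xi_3(J_3)\ .$$
Lemma~\ref{lem:part} in Appendix~\ref{app:part}, with $\theta_i=n_i/n$, gives
$$|\langle q_v,P\rangle|^2\leq2^{-n}\,\|q_v\|^2\prod_{i=1}^3n_i!\,\theta_i^{-n_i}\ .$$
The triple $(n_1,n_2,n_3)$ is a most likely outcome of the multinomial distribution with parameters $\theta_i$, which has at most $(n+1)^2$ outcomes. So the last product is at most $(n+1)^2\,n!$, and (\ref{eq:lambda}) holds with $\lambda=(n+1)^22^{-n}$.
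\end{proof}

The second bound is tight up to a polynomial factor. Laplace expansion, which computes $P_{[j],J}$ for all $j$ and all $|J|=j$, has size $O(n2^n)$. Each monomial has one parse tree, with $O(n^2)$ wires, so $\kappa(A)^2=O(n^2)$ for every $A$.

It follows that every circuit for the permanent of size $(2-\varepsilon)^n$, such as those of \cite{Cur,Per}, has an exponentially large condition number under some row scaling. Likewise, every polynomial size division-free circuit for the determinant, such as that of Berkowitz \cite{Ber}, has condition number $\Omega(1.37^n)$ on Gaussian matrices of some variance.

\subsection{Future Work}
Three problems remain open.
\begin{enumerate}
\item Can the factor $(400d)^d$ in Theorem~\ref{thm:main} be replaced by $C^d$? Corollary~\ref{cor:tw}, applied to expanders with constant $n$, would then give a bound of $2^{\Omega(N)}$.
\item Does the permanent satisfy $s\kappa^2\geq2^{\Omega(n)}$ on standard Gaussian matrices, with no assumption at other scales?
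\item Does any exponential bound hold for real inputs, or in the presence of divisions? Lemma~\ref{lem:gauge} relies on the plurisubharmonicity of $\log|f|$, so a different argument would be needed.
\end{enumerate}

\appendix
\section{A Bound on Taylor Coefficients}\label{app:taylor}

\begin{lem}\label{lem:taylor}
Let $d\geq2$, and let $\phi$ be entire with $\E\log^+|\phi|\leq\tau<\infty$. Then $\|\phi_S\|\leq(1.34\,d)^{|S|}e^{9\tau}$ for every $S\subseteq[d]$.
\end{lem}

\begin{proof}
Write $y=(y_1,\dots,y_d)$ in blocks, and put $\psi(t)=\phi(t_1y_1,\dots,t_dy_d)$ for $t\in\C^d$. Let $\tau(y)$ be the average of $\log^+|\psi|$ over the unit torus. By rotation invariance, $\E\,\tau(y)\leq\tau$.

The function $\log^+|\psi|$ is nonnegative and subharmonic in each coordinate. The Poisson kernel at radius $1/d$ is at most $(d+1)/(d-1)$. So whenever all $|t_i|\leq1/d$,
$$\log^+|\psi(t)|\leq\Big(\frac{d+1}{d-1}\Big)^d\tau(y)\leq9\,\tau(y)\ .$$
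The coefficient of $\prod_{i\in S}t_i$ in $\psi$ is $\phi_S(y)$. Cauchy's estimate gives $|\phi_S(y)|\leq d^{|S|}e^{9\tau(y)}$, and hence $M(\phi_S)\leq d^{|S|}e^{9\tau}$ if $\phi_S\neq0$.

It remains to show that $\|g\|\leq e^{\gamma|S|/2}M(g)$ for nonzero $g\in\cR_S$, where $\gamma$ is Euler's constant and $e^{\gamma/2}<1.34$. We use induction on $|S|$, the case $S=\emptyset$ being trivial. Fix $i\in S$. Substituting values for block $i$ defines a linear map $B$ into $\cR_{S\setminus\{i\}}$ with $\|B\|_{\HS}=\|g\|$. By the induction hypothesis,
$$\E\log|g|\geq\E\log\|By_i\|-\gamma(|S|-1)/2\ .$$
By the singular value decomposition, $\|By_i\|^2$ is distributed as $\|g\|^2\sum_l\theta_l|\zeta_l|^2$, where $(\theta_l)$ is a probability vector and the $\zeta_l$ are standard complex Gaussians. Concavity of the logarithm and $\E\log|\zeta_l|^2=-\gamma$ give $\E\log\|By_i\|\geq\log\|g\|-\gamma/2$.
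\end{proof}

\section{An Inequality for Partitions into Three Sets}\label{app:part}

The case $n=1$ of the next lemma follows from the known formula for the overlap of a three-qubit W state with product states \cite{TPT}. We include a direct proof, and use the convention $0^0=1$.

\begin{lem}\label{lem:part}
Let $\theta_1,\theta_2,\theta_3\in[0,1/2]$ have sum $1$, and let $\xi_1,\xi_2,\xi_3$ be nonnegative functions on the subsets of $[n]$. Then
$$\sum_{J_1\sqcup J_2\sqcup J_3=[n]}\ \prod_{i=1}^3\theta_i^{|J_i|/2}\,\xi_i(J_i)\leq2^{-n/2}\prod_{i=1}^3\|\xi_i\|_2\ .$$
\end{lem}

\begin{proof}
Let $n=1$, and normalize $\xi_3(\emptyset)=\sqrt r$ and $\xi_3(\{1\})=\sqrt{1-r}$. The left side is a bilinear form in $\xi_1,\xi_2$ with matrix
$$B=\begin{pmatrix}\sqrt{\theta_3(1-r)}&\sqrt{\theta_2r}\\ \sqrt{\theta_1r}&0\end{pmatrix}\ .$$
The matrix $B^TB$ has trace $\theta_3+(1-2\theta_3)r\leq1$ and determinant $\theta_1\theta_2r^2$. From $(1-2\theta_1)(1-2\theta_2)\geq0$ we get $4\theta_1\theta_2\geq1-2\theta_3$. Hence
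$$\det\big(\tfrac12I-B^TB\big)=\frac{1-2\theta_3}4\,(1-2r)+\theta_1\theta_2r^2\geq\frac{1-2\theta_3}4\,(1-r)^2\geq0\ .$$
Together with the bound on the trace, this shows that both eigenvalues of $B^TB$ are at most $1/2$.

For $n>1$, split the sum according to which part contains $n$. Let $\xi_i^0(J)=\xi_i(J)$ and $\xi_i^1(J)=\xi_i(J\cup\{n\})$ for $J\subseteq[n-1]$. Apply the induction hypothesis to each of the three sums. Then apply the case $n=1$ to the vectors $(\|\xi_i^0\|_2,\|\xi_i^1\|_2)$.
\end{proof}

\end{document}
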